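\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\overline{\mathfrak g}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fhat}{\widehat{\mathfrak f}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\nil}{\mathrm{nil}}
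\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\KS}{KS}

\title{Lie identities and unobstructed complex parallelisable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a compact complex parallelisable manifold $X=\Gamma\backslash G$ has unobstructed deformations, with no assumption on the complex Lie group $G$. For nilpotent $G$ this was done by Paulsen, Rollenske and Wehler.

There are exactly three cases: $h^{0,1}(X)\le 1$; the Lie algebra $\g$ of $G$ is nilpotent and defined by a rational verbal ideal; or $G$ is perfect and all relations of the Mal'cev Lie algebra of $\Gamma$ are identities of $\g$.

The last case reduces to a lattice in $\SL_2(\C)$. Using mutation of $3$-manifolds, we show that it does not force the Mal'cev Lie algebra to be free.
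\end{abstract}

\maketitle

\section{Introduction}

The small deformations of a compact complex manifold $X$ are parametrised by an analytic germ $\Kur(X)$ with Zariski tangent space $H^1(X,\Theta_X)$ \cite{Kur}. They are called unobstructed if this germ is smooth. For K\"ahler manifolds a trivial canonical bundle guarantees smoothness. Without a K\"ahler metric, even a trivial tangent bundle does not.

Manifolds with trivial holomorphic tangent bundle are called complex parallelisable. By a theorem of Wang \cite{Wang}, the compact connected ones are the quotients $X=\Gamma\backslash G$ of a simply connected complex Lie group by a cocompact lattice. Nakamura \cite{Nak} found obstructed examples in dimension three. Ghys \cite{Ghys} identified $\Kur(X)$ for $G=\SL_2(\C)$ with the germ of $\Hom(\Gamma,G)$ at the trivial representation, and Winkelmann \cite{Win} proved for all $G$ that $X$ is rigid exactly when $b_1(X)=0$. Finite-dimensional models for the deformation theory are due to Rollenske \cite{Rol} for nilpotent groups and to Kasuya \cite{Kas} for solvable groups.

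For nilpotent $G$, the question of smoothness was settled by Paulsen, Rollenske and Wehler \cite{PRW}. They showed that $X$ is unobstructed if and only if the Lie algebra $\g$ of $G$ is isomorphic to its conjugate $\gb$ and is \emph{pseudo-free}. The latter means that $\g$ is the quotient of a free Lie algebra by a \emph{verbal} ideal, an ideal stable under every endomorphism.

In this paper we remove the nilpotency hypothesis altogether. This requires a relative version of pseudo-freeness. We call a pro-nilpotent Lie algebra \emph{$\g$-free} if all homogeneous components of the relations in a minimal presentation vanish identically on $\g$ (Definition~\ref{def:free}). We write $\fm(\Gamma)$ for the complex Mal'cev Lie algebra of $\Gamma$, and put $\g'=[\g,\g]$ and $\g''=[\g',\g']$.

\begin{thm}\label{thm:main}
Let $X=\Gamma\backslash G$ be a compact complex parallelisable manifold, with $G$ simply connected, and let $m=\dim\g/\g'$.
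\begin{enumerate}
\item If $m\ge2$, then $X$ has unobstructed deformations if and only if $\g$ is nilpotent and is the quotient of the free Lie algebra on $m$ generators by a verbal ideal defined over $\Q$.
\item If $m=1$, then $X$ has unobstructed deformations if and only if $h^{0,1}(X)=1$.
\item If $m=0$, then $X$ has unobstructed deformations if and only if $\fm(\Gamma)$ is $\g$-free.
\end{enumerate}
Whenever $X$ is obstructed, the reduced space underlying $\Kur(X)$ is singular as well.
\end{thm}

The condition in (ii) can be read off from the lattice, see \eqref{eq:h01}. It says that the image of $\Gamma$ in the semisimple quotient of $G$ has finite abelianisation, and that no non-trivial weight $G\to\C^*$ of the representation $\g'/\g''$ is real-valued on $\Gamma$.

Part (i) also sharpens the nilpotent case, since reality is replaced by rationality. This determines which Lie algebras actually occur, a point left open in \cite{PRW} in dimension $20$ (Example~\ref{ex:20}). In part (iii), only one factor $\SL_2(\C)$ can contribute to $\fm(\Gamma)$. We arrive at the following list.

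\begin{cor}\label{cor:list}
The manifold $X$ has unobstructed deformations if and only if one of the following holds.
\begin{enumerate}
\item[(a)] We have $h^{0,1}(X)\le1$.
\item[(b)] The Lie algebra $\g$ is nilpotent and is the quotient of a finitely generated free Lie algebra by a verbal ideal defined over $\Q$.
\item[(c)] The group $G$ is perfect, and some surjection $G\to\SL_2(\C)$ maps $\Gamma$ onto a cocompact lattice $\Delta$ such that $\fm(\Gamma)\cong\fm(\Delta)$ is $\g$-free.
\end{enumerate}
Every Lie algebra as in \textup{(b)} occurs.
\end{cor}

In particular, if $G$ is neither nilpotent nor perfect, then $X$ is unobstructed exactly when $h^{0,1}(X)=1$. This covers all non-nilpotent complex parallelisable solvmanifolds.

A free pro-nilpotent Lie algebra is $\g$-free for every $\g$. One might therefore hope to replace the condition in Theorem~\ref{thm:main}~(iii) by freeness, by some other property of $\fm(\Gamma)$ alone, or by a condition on relations of bounded degree. None of this is possible.

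\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item There is a cocompact lattice $\Delta\subset\SL_2(\C)$ such that $X_0=\Delta\backslash\SL_2(\C)$ is unobstructed although $\fm(\Delta)$ is not free. If $X_1$ is the quotient of $\SL_5(\C)$ by a cocompact lattice, then $X_0\times X_1$ has the same Mal'cev Lie algebra as $X_0$ and is obstructed.
\item For every $d$ there is a cocompact lattice $\Delta\subset\SL_2(\C)$ such that the relations of $\fm(\Delta)$ have no terms of degree at most $d$ and $\Delta\backslash\SL_2(\C)$ is obstructed.
\end{enumerate}
\end{thm}

We do not know whether $\fm(\Gamma)$ can be $\g$-free without being free when $\g$ is perfect and has a simple quotient of rank at least two.

Several ingredients come from earlier work. That invariant solutions of the Maurer--Cartan equation are homomorphisms $\gb\to\g$ is the key observation of \cite{PRW}. Deforming $X$ by representations of $\Gamma$ is the idea of Ghys, and for $G=\SL_2(\C)$ Theorem~\ref{thm:main}~(iii) is a reformulation of what his theorem says about smoothness. Our description of $H^1(X,\cO_X)$ is a variant of Winkelmann's. The use of mutation to alter nilpotent quotients of $3$-manifold groups is due to Cha \cite{Cha}. The main new step is Proposition~\ref{prop:obstructed}: if $m\geq1$, then any class in $H^1(X,\cO_X)$ without a left-invariant representative forces an obstruction.

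Section~\ref{sec:alg} treats $\g$-free Lie algebras and constructs the lattices of Theorem~\ref{thm:sharp}; it uses no deformation theory. In Section~\ref{sec:geo} we compute the relevant cohomology, find the obstructions and prove the results stated above.

\section{Relatively free Lie algebras}\label{sec:alg}

Lie algebras are complex unless stated otherwise, and $\g$ is always finite-dimensional. The letter $A$ denotes a local Artinian $\C$-algebra with residue field $\C$ and maximal ideal $A_+$. A functor on such algebras is \emph{smooth} if it takes surjections to surjections.

\subsection{Identities and Mal'cev Lie algebras}

Let $\ff=\bigoplus_d\ff_d$ be the free Lie algebra on $x_1,\dots,x_q$, graded by degree, and let $\fhat=\prod_d\ff_d$. The \emph{identities} of $\g$ are the elements of $\ff$ killed by every homomorphism $\ff\to\g$. They form a homogeneous verbal ideal $I(\g)$.

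A finitely generated pro-nilpotent Lie algebra has a \emph{minimal presentation} $\fm=\fhat/\fk$, where $\fk$ is a closed ideal contained in $\fhat_{\ge2}$. We call the elements of $\fk$ relations. Homomorphisms from such Lie algebras are understood to be continuous.

\begin{defn}\label{def:free}
The Lie algebra $\fm$ is \emph{$\g$-free} if every homogeneous component of every relation lies in $I(\g)$.
\end{defn}

In other words, $\fm$ and $\fhat$ become equal once the identities of $\g$ are imposed. For $q\le1$ there are no non-zero relations, so $\fm$ is $\g$-free. The next lemma shows that the definition does not depend on the presentation.

\begin{lem}\label{lem:smooth}
The Lie algebra $\fm$ is $\g$-free if and only if the functor $A\mapsto\Hom(\fm,\g\otimes A_+)$ is smooth.
\end{lem}

\begin{proof}
A homomorphism is a $q$-tuple in $\g\otimes A_+$ on which all relations vanish. So the functor is represented by the formal subscheme of $(\g^q,0)$ cut out by the $\g$-valued power series $r(u_1,\dots,u_q)$, $r\in\fk$. These series have no linear terms. Hence the subscheme is smooth if and only if they are all zero.
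\end{proof}

We use two sources of pro-nilpotent Lie algebras. The first is the largest nilpotent quotient $\gb^{\nil}$ of $\gb$, for which $q=\dim\g/\g'$.

The second is the Mal'cev Lie algebra $\fm(\Pi)$ of a finitely generated group $\Pi$, for which $q=b_1(\Pi)$. It is characterised by the natural bijection
\[
\Hom(\fm(\Pi),\mathfrak u)=\Hom(\Pi,\exp\mathfrak u)
\]
for finite-dimensional nilpotent $\mathfrak u$. Concretely, each generator of $\Pi$ gives a generator $x_i$, and each relator $w$ gives the equation $\log w(e^{x_1},e^{x_2},\dots)=0$; this presentation need not be minimal. For a compact connected manifold $M$ we write $\fm(M)=\fm(\pi_1M)$.

By a theorem of Stallings \cite{Sta}, a homomorphism of finitely generated groups that is bijective on $H^1(-,\C)$ and injective on $H^2(-,\C)$ induces an isomorphism of Mal'cev Lie algebras. In particular, so does a homology equivalence of manifolds.

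\subsection{The conjugate Lie algebra}

\begin{prop}\label{prop:conj}
Suppose that $m=\dim\g/\g'\ge2$, and let $\ff$ be free on $m$ generators. Then $\gb^{\nil}$ is $\g$-free if and only if $\g$ is nilpotent and $\g\cong\ff/\fh$ for a verbal ideal $\fh$ with $\overline\fh=\fh$.

In this case $\fh=I(\g)$. If moreover the real Lie algebra underlying $\g$ has a rational form, then $\fh$ is defined over $\Q$.
\end{prop}

\begin{proof}
Let $\gb^{\nil}$ be $\g$-free. For large $k$, the element $(\ad x_1)^kx_2$ is a relation of $\gb^{\nil}$ and hence an identity of $\g$. By Engel's theorem $\g$ is nilpotent. Write $\g=\ff/\fh$, so that $\gb=\ff/\overline\fh$. Then
\[
\overline\fh\subset I(\g)\subset\fh .
\]
The outer terms have the same finite codimension, so all three ideals are equal.

Conversely, let $\fh$ be verbal. Every homomorphism $\ff\to\ff/\fh$ lifts to an endomorphism of $\ff$ and therefore kills $\fh$. Thus $\fh=I(\ff/\fh)$. If $\g=\ff/\fh$ is nilpotent and $\overline\fh=\fh$, then $\gb$ is $\g$-free.

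Finally, a rational form $\mathfrak a$ of the underlying real Lie algebra satisfies $\mathfrak a\otimes\C\cong\g\oplus\gb$. Hence $I(\mathfrak a\otimes\C)=\fh\cap\overline\fh=\fh$. In a basis of $\mathfrak a$, being an identity of $\mathfrak a\otimes\C$ is a system of rational linear equations on the coefficients of a Lie polynomial.
\end{proof}

\subsection{Lattices in semisimple groups}

\begin{prop}\label{prop:ss}
Let $\Pi$ be a cocompact lattice in a simply connected complex semisimple group $S$, with $b_1(\Pi)>0$. Suppose that $\fm(\Pi)$ is $\g$-free for some non-abelian $\g$. Then the projection to some simple factor $\SL_2(\C)$ of $S$ maps $\Pi$ onto a cocompact lattice $\Delta$ and induces an isomorphism $\fm(\Pi)\cong\fm(\Delta)$.
\end{prop}

\begin{proof}
By \cite[Theorem~5.22]{Rag} we can write $S=\prod S_i$ so that each $\Pi_i=\Pi\cap S_i$ is an irreducible lattice in $S_i$ and $\prod\Pi_i$ has finite index in $\Pi$. The projection $\Delta_i$ of $\Pi$ to $S_i$ contains $\Pi_i$ as a normal subgroup of finite index, so it is a cocompact lattice.

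The inclusion $\Pi\subset\prod\Delta_i$ has finite index and is therefore injective on complex cohomology. It is bijective on $H^1$, because
\[
H^1(\Pi,\C)=\Big(\bigoplus_i H^1(\Pi_i,\C)\Big)^{\Pi}=\bigoplus_i H^1(\Pi_i,\C)^{\Delta_i}=\bigoplus_i H^1(\Delta_i,\C).
\]
By Stallings' theorem, $\fm(\Pi)\cong\prod\fm(\Delta_i)$. If two factors were non-zero, the bracket of two distinct minimal generators would be a relation, and $\g$ would be abelian. So exactly one $\Delta_i$ has positive first Betti number. Irreducible lattices in real rank at least two have finite abelianisation \cite{Mar}, so the corresponding group $S_i$ is $\SL_2(\C)$.
\end{proof}

\subsection{Examples from \texorpdfstring{$3$}{3}-manifolds}

In this subsection $\ff$ is free on $x_1,x_2$. Let $H$ be a handlebody of genus two with boundary $\Sigma$. Let $\iota$ be the hyperelliptic involution of $\Sigma$. It extends to $H$ and acts as $-1$ on the first homology of both. We take a fixed point of $\iota$ in $\Sigma$ as base point.

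Choose standard generators $a_1,b_1,a_2,b_2$ of $\pi_1\Sigma$ such that the $b_i$ bound discs in $H$. Let $\alpha_i,\beta_i\in\fm(\Sigma)$ be their logarithms. The inclusion induces
\[
p\colon\fm(\Sigma)\to\fm(H)=\fhat,\qquad p(\alpha_i)=x_i,\quad p(\beta_i)=0 .
\]

\begin{lem}\label{lem:W}
Let $d\ge2$, and let $\ell_1,\ell_2\in\ff_d$ be integral Lie polynomials with $[x_1,\ell_1]+[x_2,\ell_2]=0$. There are a compact oriented $3$-manifold $W$ with boundary $\Sigma$ and an identification $\fm(W)=\fhat$ such that the induced map $j\colon\fm(\Sigma)\to\fhat$ satisfies
\[
j(\alpha_i)\equiv x_i,\qquad j(\beta_i)\equiv\ell_i\pmod{\fhat_{>d}}.
\]
In particular, $j$ is surjective.
\end{lem}

\begin{proof}
Remove from $\Sigma$ an open disc with the base point on its boundary. The resulting surface $\Sigma_0$ has free fundamental group $F=\langle a_1,b_1,a_2,b_2\rangle$. Let $F=F_1\supset F_2\supset\cdots$ be the lower central series.

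Garoufalidis and Levine \cite[Theorem~3]{GL} proved the following. If an automorphism of $F/F_{d+1}$ lifts to an endomorphism of $F$ fixing $[a_1,b_1][a_2,b_2]$ modulo $F_{d+2}$, then it equals $(i^-_*)^{-1}i^+_*$ for some homology cylinder $C$. Here $C$ is a compact oriented $3$-manifold whose boundary is the union of two copies of $\Sigma_0$, and both inclusions $i^\pm\colon\Sigma_0\to C$ are homology equivalences.

Choose words $w_i(a_1,a_2)\in F_d$ representing $\ell_i$. By our assumption on the $\ell_i$, the theorem applies to $a_i\mapsto a_i$, $b_i\mapsto b_iw_i$. Glue the resulting cylinder to $H$ along $i^-$ to obtain $W$. The inclusion $H\subset W$ is a homology equivalence, so it identifies $\fm(W)$ with $\fhat$, and $j$ has the stated form.
\end{proof}

We also need the well-known fact that $\sigma$ and $\sigma\circ\iota$ have the same character for every representation $\sigma\colon\pi_1\Sigma\to\SL_2(\C)$; see for example \cite{Til}. Indeed, $\iota$ preserves every simple closed curve up to isotopy and orientation \cite{HS}, and the traces of simple closed curves determine an $\SL_2$-character. The fact then holds over any field of characteristic zero, since finitely generated subfields embed in $\C$.

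\begin{prop}\label{prop:examples}
There are cocompact lattices $\Delta\subset\SL_2(\C)$ with $b_1(\Delta)=2$ of each of the following kinds.
\begin{enumerate}
\item The Lie algebra $\fm(\Delta)$ is $\fsl_2$-free but not $\fsl_5$-free.
\item For a given $k\ge1$, all relations of $\fm(\Delta)$ lie in $\fhat_{>2k}$, and $\fm(\Delta)$ is not $\fsl_2$-free.
\end{enumerate}
\end{prop}

\begin{proof}
Every closed oriented $3$-manifold is homology cobordant to a closed hyperbolic one \cite{Mye}. The two have the same Mal'cev Lie algebra by Stallings' theorem. Passing from a lattice in $\mathrm{PSL}_2(\C)$ to its preimage in $\SL_2(\C)$ does not change the Mal'cev Lie algebra either. So it suffices to find closed oriented $3$-manifolds $M$ for which $\fm(M)$ has the required properties.

(i) Witt's formula gives $\dim\ff_8=30$ and $\dim\ff_9=56<60$. Hence there are integral $\ell_1,\ell_2\in\ff_8$, not both zero, with $[x_1,\ell_1]+[x_2,\ell_2]=0$. Take $W$ as in Lemma~\ref{lem:W} and let $M=W\cup_\iota(-W)$. By van Kampen's theorem, $\fm(M)$ is the pushout of the surjections $j$ and $j\iota$. Therefore
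\[
\fm(M)=\fhat/\fk,\qquad \fk=j\iota(\ker j).
\]
As $\iota$ acts by $-1$ on homology, $\fk\subset\fhat_{\ge2}$. So this presentation is minimal and $b_1(M)=2$.

We first exhibit a relation, computing modulo $\fhat_{\ge9}$. The homomorphisms $j$ and $p$ agree modulo $\fhat_{\geq 8}$. So $\delta=j-p$ vanishes on commutators and defines a linear map $H_1(\Sigma,\C)\to\ff_8$ with $\delta(\beta_i)=\ell_i$. Since $j$ is onto and $j(\beta_i)\in\fhat_{\ge2}$, there is $z_i\in\ker j$ with the same homology class as $\beta_i$. Then $p(z_i)\equiv-\ell_i$. The involution commutes with $p$ and acts on $\fhat_{\ge8}/\fhat_{\ge9}$ by $(-1)^8=1$. Thus
\[
j(\iota z_i)\equiv\iota\, p(z_i)+\delta(\iota z_i)\equiv-\ell_i-\ell_i=-2\ell_i .
\]
A non-zero $\ell_i$ is also a non-zero associative polynomial of degree $8$, whereas the algebra of $5\times5$ matrices has no polynomial identity of degree less than $10$. Since scalar matrices do not contribute to brackets, $\ell_i\notin I(\fsl_5)$. Hence $\fm(M)$ is not $\fsl_5$-free.

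Now let $u_1,u_2\in\fsl_2$ generate the associative algebra of $2\times2$ matrices, and define $\rho\colon\fhat\to t\,\fsl_2[[t]]$ by $x_i\mapsto tu_i$. Exponentiating $\rho j$ gives a representation $\sigma$ of $\pi_1\Sigma$ in $\SL_2(\C[[t]])$ with $\sigma(a_i)=1+tu_i+O(t^2)$. The matrices $(\sigma(a_i)-1)/t$ generate the full matrix algebra modulo $t$, so $\sigma$ is absolutely irreducible over $K=\C((t))$.

As $\sigma\circ\iota$ has the same character, it is conjugate to $\sigma$ by some $g\in\mathrm{GL}_2(K)$. Taking logarithms and using $t$-adic continuity, we get $\rho j\iota=\Ad(g)\circ\rho j$ on $\fm(\Sigma)$. Therefore $\rho(\fk)=0$. For a relation $r=\sum r_d$ this reads $\sum t^dr_d(u_1,u_2)=0$. The admissible pairs $(u_1,u_2)$ are Zariski dense, so every $r_d$ is an identity of $\fsl_2$.

(ii) Put $y_i=(\ad x_1)^ix_2$ and
\[
\ell_1=-\sum_{i=0}^{k-1}(-1)^i[y_i,y_{2k-1-i}],\qquad \ell_2=y_{2k}.
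\]
Both have degree $2k+1$, and the sum $[x_1,\ell_1]$ telescopes to $-[x_2,\ell_2]$. Take $W$ as in Lemma~\ref{lem:W} and let $M=W\cup_\Sigma(-H)$. Then $\fm(M)=\fhat/j(\ker p)$. The closed ideal $j(\ker p)$ is generated by the elements $j(\beta_i)$, whose lowest terms are the $\ell_i$. Finally, $\ell_2$ is not an identity of $\fsl_2$, because $\fsl_2$ is not nilpotent.
\end{proof}

\section{Deformations of complex parallelisable manifolds}\label{sec:geo}

From now on $X=\Gamma\backslash G$ and $m$ are as in Theorem~\ref{thm:main}, and $n=\dim X$.

\subsection{Complex parallelisable manifolds}

We view $\g$ and $\gb$ as the left-invariant vector fields of types $(1,0)$ and $(0,1)$. They descend to $X$ and commute with each other, and $\Theta_X=\cO_X\otimes\g$. Right translations preserve a volume form on $X$, so the $L^2$-adjoint of $x\in\g$ is $-\bar x$.

The Dolbeault complex of $\cO_X$ is the Chevalley--Eilenberg complex $C^\infty(X)\otimes\bigwedge^\bullet\gb^*$. For a $(0,1)$-form $\beta$ we have
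\begin{equation}\label{eq:CE}
\delbar\beta(\bar x,\bar y)=\bar x\,\beta(\bar y)-\bar y\,\beta(\bar x)-\beta([\bar x,\bar y]).
\end{equation}
A continuous $G$-equivariant projection of $C^\infty(X)$ onto a subspace $E$, applied to the coefficients of forms, commutes with $\delbar$. It therefore exhibits $H^\bullet(\gb,E)$ as a direct summand of $H^\bullet(X,\cO_X)$. We need two kinds of such projections.

Let $R$ be the radical and $N$ the nilradical of $G$, with Lie algebras $\fr$ and $\fn$. By a theorem of Mostow (see \cite[Theorem~9]{Win}), $\Gamma$ meets both $R$ and $N$ in cocompact lattices. So the image $\Gamma_S$ of $\Gamma$ in $S=G/R$ is a cocompact lattice, and we have holomorphic fibre bundles
\[
X\longrightarrow Z=\Gamma N\backslash G\longrightarrow Y=\Gamma_S\backslash S .
\]
We denote the composition by $\pi$. Averaging over the fibres with their invariant probability measures gives equivariant projections $P_N$ onto $C^\infty(Z)$ and $P_R$ onto $C^\infty(Y)$.

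Next, identify $\lambda\in(\g/\g')^*$ with the holomorphic homomorphism $G\to\C$ that it generates. The unitary character $f_\lambda=e^{\bar\lambda-\lambda}$ descends to $X$ exactly when $\lambda$ lies in
\[
\Lambda=\{\lambda\in(\g/\g')^*\mid e^{\lambda(\gamma)}\in\R\text{ for all }\gamma\in\Gamma\}.
\]
For $\lambda\in\Lambda$, the orthogonal projection $P_\lambda$ onto $\C f_\lambda$ is equivariant. For $x\in\g$ and $\omega\in\bigwedge^\bullet\gb^*$ we have
\begin{equation}\label{eq:f}
xf_\lambda=-\lambda(x)f_\lambda,\qquad \delbar(f_\lambda\omega)=f_\lambda\,(d\omega+\bar\lambda\wedge\omega).
\end{equation}

Fix a Levi subalgebra $\fs\subset\g$. Complete reducibility gives $\fr=\fr^{\fs}\oplus[\fs,\fr]$, where $\fr^\fs$ is the centraliser of $\fs$ in $\fr$. Hence for each non-zero $\lambda\in(\g/\g')^*$ there is a vector
\begin{equation}\label{eq:v}
v\in\fr\quad\text{with}\quad[\fs,v]=0\quad\text{and}\quad\lambda(v)=1 .
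\end{equation}

\subsection{Dolbeault cohomology in low degrees}

\begin{lem}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item The natural map $H^k(\Gamma_S,\C)\to H^k(X,\cO_X)$ is injective for all $k$. For $k=1$ its image is $\pi^*H^1(Y,\cO_Y)$.
\item Let $0\ne\lambda\in(\g/\g')^*$, and let $\beta$ be the pullback of a $\delbar$-closed $(0,1)$-form on $Y$ that is not $\delbar$-exact. Then $\bar\lambda\wedge\beta$ is not $\delbar$-exact on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Applying $P_R$ and then restricting cochains to $\overline\fs$ is a map of complexes that is left inverse to $\pi^*$. So $\pi^*$ is injective on cohomology.

Since $S$ is Stein, $H^k(Y,\cO_Y)=H^k(\Gamma_S,\cO(S))$. The average of a holomorphic function on $S$ under right translation by a compact real form is constant. This splits the inclusion of $\Gamma_S$-modules $\C\subset\cO(S)$ and proves injectivity. The last assertion is Akhiezer's theorem that $H^1(Y,\C)\to H^1(Y,\cO_Y)$ is an isomorphism for a compact quotient of a simply connected semisimple group; see \cite{Akh} and \cite[Theorem~10]{Win}.

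(ii) Suppose that $\bar\lambda\wedge\beta=\delbar\eta$. After applying $P_R$, we may assume that $\eta$ has coefficients in $C^\infty(Y)$. Take $v$ as in \eqref{eq:v} and evaluate on $(\bar v,\bar x)$ with $x\in\fs$. By \eqref{eq:CE} we get $\beta(\bar x)=-\bar x\,\eta(\bar v)$. So $\beta$ is exact on $Y$, a contradiction.
\end{proof}

\begin{lem}\label{lem:finite}
A finite-dimensional $\overline\fs$-stable subspace $E\subset C^\infty(X)$ is annihilated by $\fs$ and by $\overline\fs$.
\end{lem}

\begin{proof}
Let $x\in\fs$ be a root vector. Then $D=\bar x$ acts nilpotently on $E$. It commutes with its adjoint $D^*=-x$, so $\|Du\|=\|D^*u\|$ for all $u\in C^\infty(X)$. Thus $D^2u=0$ implies $D^*Du=0$, and hence $Du=0$. It follows that $D$ and $D^*$ vanish on $E$. The root vectors generate $\fs$.
\end{proof}

Winkelmann \cite[Theorem~12]{Win} computed $h^{0,1}(X)$ for linear algebraic groups and bounded it from above in general; for solvable groups see also \cite{Kas}. We need explicit representatives for arbitrary $G$, so we include a proof of the following version.

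\begin{prop}\label{prop:H1}
We have
\[
H^1(X,\cO_X)=H^1(\Gamma_S,\C)\oplus\bigoplus_{\lambda\in\Lambda}H^1(\gb,\C f_\lambda).
\]
Consequently,
\begin{equation}\label{eq:h01}
h^{0,1}(X)=m+b_1(\Gamma_S)+\sum_{0\ne\lambda\in\Lambda}\dim\Hom_\g(\g'/\g'',\C_\lambda).
\end{equation}
\end{prop}

\begin{proof}
We show in three steps that the summands span. Let $\beta$ be a $\delbar$-closed $(0,1)$-form.

\emph{Step 1: if $P_N\beta=0$, then $\beta$ is exact.} The fibres of $X\to Z$ are the right translates of the nilmanifold $F=(\Gamma\cap N)\backslash N$. Every class in $H^1(F,\cO_F)$ has a left-invariant representative \cite{Nak,Sak}. By averaging, a closed $(0,1)$-form on $F$ whose coefficients have mean zero is therefore exact.

So on each fibre $\beta=\delbar u$ for a unique function $u$ of mean zero. These functions are obtained by applying a fixed Green operator on $F$ to a smooth family of forms. By uniqueness they fit together to give $u\in C^\infty(X)$ with $P_Nu=0$. The form $\beta'=\beta-\delbar u$ vanishes on $\overline\fn$. Then \eqref{eq:CE} gives $\bar x\,\beta'(\bar y)=0$ for $x\in\fn$ and $y\in\g$. The coefficients of $\beta'$ are thus holomorphic and of mean zero on each compact fibre, and so $\beta'=0$.

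\emph{Step 2: Fourier decomposition.} By Step 1 we may assume that $\beta$ has coefficients in $C^\infty(Z)$. Since $[\g,\fr]\subset\fn$, the vector group $R/N$ is central in $G/N$. It acts on $Z$ through the compact torus $R/(\Gamma\cap R)N$, and the induced action on coefficients commutes with $\delbar$. The Fourier series of $\beta$ converges smoothly and has closed terms. As $H^1(X,\cO_X)$ is finite-dimensional and Hausdorff, it is spanned by the classes of such terms.

We may therefore assume that the coefficients of $\beta$ lie in the $G$-stable space
\[
E_\lambda=\{u\in C^\infty(X)\mid u(zr)=u(z)f_\lambda(r)\text{ for all }z\in X,\ r\in R\}
\]
for some $\lambda\in(\g/\g')^*$ vanishing on $\fn$.

\emph{Step 3: forms with coefficients in $E_\lambda$.} If $\lambda\ne0$, take $v$ as in \eqref{eq:v}. Then $\bar v$ acts as the identity on $E_\lambda$. Subtracting $\delbar(\beta(\bar v))$, we arrange that $\beta(\bar v)=0$. Equation \eqref{eq:CE} for $(\bar v,\bar x)$ now gives $\beta(\bar x)=0$ for all $x\in\fs$. If $\lambda=0$, then $\overline\fr$ annihilates $E_0=C^\infty(Y)$. In both cases \eqref{eq:CE} yields
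\[
\bar x\,\beta(\bar y)=\beta([\bar x,\bar y])\qquad(x\in\fs,\ y\in\fr).
\]
So Lemma~\ref{lem:finite} applies to $\beta(\overline\fr)$. Each function $u$ in this space is invariant under the Levi subgroup, and hence satisfies $u(\Gamma g)=u(\Gamma)f_\lambda(g)$ for all $g\in G$.

For $\lambda\ne0$, it follows that either $\beta=0$, or $\lambda\in\Lambda$ and $\beta\in f_\lambda\gb^*$. For $\lambda=0$, the restriction of $\beta$ to $\overline\fr$ is constant, and it vanishes on $[\gb,\overline\fr]$ by \eqref{eq:CE}. Extending it by zero on $\overline\fs$ gives a closed invariant form, whose difference with $\beta$ is pulled back from $Y$. By Lemma~\ref{lem:Y}~(i), the summands span.

The projections $P_R$ and $P_\lambda$ for $\lambda\ne0$ annihilate each other's images. So for directness it remains to consider an equation $\pi^*\eta+\omega=\delbar u$ with $\omega\in\gb^*$ closed and $u\in C^\infty(Y)$. Here $\omega$ vanishes on $\overline\fr$, and also on $\overline\fs$ because it is closed. Thus $\omega=0$.

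Finally, $H^1(\gb,\C f_\lambda)$ is conjugate to $H^1(\g,\C_\lambda)$ by \eqref{eq:f}. For $\lambda=0$ it has dimension $m$. For $\lambda\ne0$ we have $H^\bullet(\g/\g',\C_\lambda)=0$, and the Hochschild--Serre sequence gives $H^1(\g,\C_\lambda)=\Hom_\g(\g'/\g'',\C_\lambda)$.
\end{proof}

\subsection{Deformation theory}

We recall some standard facts, for which we refer to \cite{Man}. The Kodaira--Spencer algebra $\KS_X=C^\infty(X)\otimes\bigwedge^\bullet\gb^*\otimes\g$ has differential $\delbar$ and bracket
\begin{equation}\label{eq:bracket}
[\alpha\otimes x,\beta\otimes y]=\alpha\wedge\beta\otimes[x,y]+\alpha\wedge x(\beta)\otimes y-y(\alpha)\wedge\beta\otimes x .
\end{equation}
Here $x(\beta)$ is the Lie derivative, which acts on the coefficients only.

The deformation functor $\Def_X$ has two descriptions. The set $\Def_X(A)$ consists of the gauge classes of solutions $\Phi\in\KS_X^1\otimes A_+$ of the Maurer--Cartan equation
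\begin{equation}\label{eq:MC}
\delbar\Phi+\tfrac12[\Phi,\Phi]=0 ,
\end{equation}
and it is also the \v Cech cohomology set $H^1(X,\exp(\Theta_X\otimes A_+))$. The tangent space is $H^1(X,\cO_X)\otimes\g$, and $H^2(X,\cO_X)\otimes\g$ is a complete obstruction space. The germ $\Kur(X)$ is smooth if and only if $\Def_X$ is smooth. This holds if and only if solutions of \eqref{eq:MC} lift along every surjection $A'\to A$.

We use the standard smoothness criterion in the following form. Let $F\to\Def_X$ be a morphism of deformation functors with a compatible \emph{injective} map of complete obstruction spaces. If $\Def_X$ is smooth, then so is $F$. If the map of tangent spaces is surjective, the converse holds too.

\begin{lem}\label{lem:invariant}
If $X$ is unobstructed, then $\gb^{\nil}$ is $\g$-free. The converse holds if $h^{0,1}(X)=m$.
\end{lem}

\begin{proof}
The invariant forms $L=\bigwedge^\bullet\gb^*\otimes\g$ are a differential graded Lie subalgebra of $\KS_X$. The projection $P_0$ shows that the inclusion is injective on cohomology. It is bijective on $H^1$ if $h^{0,1}(X)=m$.

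As observed in \cite{PRW}, for invariant $\Phi$ the left side of \eqref{eq:MC} takes the value $[\Phi\bar x,\Phi\bar y]-\Phi[\bar x,\bar y]$ on $(\bar x,\bar y)$. So the Maurer--Cartan functor of $L$ is
\[
A\mapsto\Hom(\gb,\g\otimes A_+)=\Hom(\gb^{\nil},\g\otimes A_+).
\]
Now apply the smoothness criterion and Lemma~\ref{lem:smooth}.
\end{proof}

Following Ghys, we also deform $X$ by representations. Put
\[
\mathrm{Rep}(A)=\Hom(\Gamma_S,\exp(\g\otimes A_+))=\Hom(\fm(\Gamma_S),\g\otimes A_+).
\]
Describe the $\Gamma_S$-covering of $X$ by a locally constant cocycle $(\gamma_{ij})$. Since $\g$ is a constant subsheaf of Lie algebras in $\Theta_X$, the assignment $\rho\mapsto(\rho(\gamma_{ij}))$ defines a morphism $\mathrm{Rep}\to\Def_X$.

The obstruction to lifting $\rho$ along a small extension is the class of the group cocycle $\tilde\rho(\gamma)\tilde\rho(\gamma')\tilde\rho(\gamma\gamma')^{-1}$, where $\tilde\rho$ is a set-theoretic lift. Evaluating it on $(\gamma_{ij},\gamma_{jk})$ gives the \v Cech obstruction cocycle of the deformation. Hence the maps on tangent and obstruction spaces are the natural maps
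\begin{equation}\label{eq:nat}
H^k(\Gamma_S,\C)\otimes\g\to H^k(X,\cO_X)\otimes\g,\qquad k=1,2 .
\end{equation}

\begin{lem}\label{lem:perfect}
Suppose that $m=0$. Then $\fm(\Gamma)\cong\fm(\Gamma_S)$, and $X$ is unobstructed if and only if this Lie algebra is $\g$-free.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Y} and Proposition~\ref{prop:H1}, the map \eqref{eq:nat} is bijective for $k=1$ and injective for $k=2$. By the smoothness criterion and Lemma~\ref{lem:smooth}, $X$ is unobstructed if and only if $\fm(\Gamma_S)$ is $\g$-free.

The maps $H^k(\Gamma_S,\C)\to H^k(X,\cO_X)$ factor through $H^k(\Gamma,\C)$. The kernel of $H^1(\Gamma,\C)\to H^1(X,\cO_X)$ is the space of closed holomorphic $1$-forms, which is $(\g/\g')^*=0$. So $\Gamma\to\Gamma_S$ is bijective on $H^1$ and injective on $H^2$, and Stallings' theorem applies.
\end{proof}

\subsection{Unobstructed complex parallelisable manifolds}

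It remains to deal with the non-invariant classes when $G$ is not perfect.

\begin{prop}\label{prop:obstructed}
If $h^{0,1}(X)>m\ge1$, then $X$ is obstructed.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:H1}, one of two cases occurs.

\emph{Case 1: $b_1(\Gamma_S)>0$.} Let $\eta$ be the pullback of a $d$-closed, non-exact $1$-form on $Y$, and let $\beta=\eta^{0,1}$. Then $\beta$ is $\delbar$-closed, and it is not $\delbar$-exact by Lemma~\ref{lem:Y}~(i). Cartan's formula gives $x(\beta)=\delbar(\eta(x))$ for $x\in\g$.

Choose $0\ne\lambda\in(\g/\g')^*$ and $x,y\in\fs$ with $[x,y]\ne0$. By \eqref{eq:bracket}, the bracket $[\bar\lambda\otimes x,\beta\otimes y]$ is cohomologous to $\bar\lambda\wedge\beta\otimes[x,y]$. This class is non-zero by Lemma~\ref{lem:Y}~(ii). So the solution $s\,\bar\lambda\otimes x+t\,\beta\otimes y$ of \eqref{eq:MC} over $\C[s,t]/(s,t)^2$ does not lift to $\C[s,t]/(s^2,t^2)$.

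\emph{Case 2: there are $0\ne\lambda\in\Lambda$ and $\omega\in\gb^*$ such that $f_\lambda\omega$ is closed and not exact.} Choose $v\in\g$ with $\lambda(v)=1$, and put
\[
A'=\C[t,\varepsilon]/(t^n,\varepsilon^2),\qquad A=A'/(t\varepsilon).
\]
Then $t\,\bar\lambda\otimes v+\varepsilon f_\lambda\omega\otimes v$ solves \eqref{eq:MC} over $A$. Suppose that it lifts to $A'$. The lift has the form $t\,\bar\lambda\otimes v+\varepsilon\Psi_t$, where $\Psi_0=f_\lambda\omega\otimes v$ and
\[
\delbar\Psi_t+t\,[\bar\lambda\otimes v,\Psi_t]\equiv0\pmod{t^n}.
\]

Apply $P_\lambda$ to the coefficients and $\lambda$ to the factor $\g$. This turns $\Psi_t$ into $f_\lambda\omega_t$, with $\omega_t\in\gb^*[t]/(t^n)$ and $\omega_0=\omega$. The first term of \eqref{eq:bracket} is killed by $\lambda$, and the third vanishes because $\bar\lambda$ has constant coefficients. By \eqref{eq:f} we are left with
\[
d\omega_t+(1-t)\,\bar\lambda\wedge\omega_t\equiv0\pmod{t^n}.
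\]
Let $B$ and $w_t$ be the restrictions of $\ad\bar v$ and $\omega_t$ to the $(n-1)$-dimensional ideal $\ker\bar\lambda$. Evaluating on $(\bar v,\bar y)$ with $\bar y\in\ker\bar\lambda$ gives $w_t\circ(B-1+t)\equiv0$. Multiplying by the adjugate matrix, we obtain
\[
\det(B-1+t)\,w_t\equiv0\pmod{t^n}.
\]
We have $w_0\ne0$, since otherwise $f_\lambda\omega$ would be a multiple of $\delbar f_\lambda$. Hence $t^n$ divides $\det(B-1+t)$. This is impossible, as the determinant is a monic polynomial of degree $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) is Lemma~\ref{lem:perfect}. Let $m\ge1$. By Lemma~\ref{lem:invariant} and Proposition~\ref{prop:obstructed}, $X$ is unobstructed if and only if $h^{0,1}(X)=m$ and $\gb^{\nil}$ is $\g$-free. For $m=1$ the second condition is automatic, which proves (ii).

For $m\ge2$, Proposition~\ref{prop:conj} shows that the second condition holds exactly when $\g$ is nilpotent and defined by a verbal ideal $\fh=\overline\fh$. The first condition then follows from \eqref{eq:h01}. Since the nilpotent group $G$ contains a lattice, its real Lie algebra has a rational form by Mal'cev's criterion \cite[Theorem~2.12]{Rag}. So $\fh$ is defined over $\Q$. Conversely, an ideal defined over $\Q$ equals its conjugate. This proves (i).

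For the last assertion, we show that $H^1(X,\Theta_X)$ is spanned by tangent vectors of formal arcs in $\Kur(X)$. For $\tau\in\Hom(\Gamma_S,\C)$ and $x\in\g$, the representation $\gamma\mapsto\exp(t\tau(\gamma)x)$ gives an arc tangent to $\tau\otimes x$. For a closed form $\beta\in f_\lambda\gb^*$ we have $x(\beta)\in\C\beta$, so $t\beta\otimes x$ solves \eqref{eq:MC} by \eqref{eq:bracket}. These directions span by Proposition~\ref{prop:H1}.

Formal arcs factor through the reduced space, so its Zariski tangent space is all of $H^1(X,\Theta_X)$. If the reduced space is smooth, then $\Kur(X)\subset H^1(X,\Theta_X)$ has full dimension and is itself smooth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Suppose that (a) holds, so that $m\le1$. If $m=1$, then Theorem~\ref{thm:main}~(ii) applies. If $m=0$, then $\fm(\Gamma)\cong\fm(\Gamma_S)$ has at most one generator and is $\g$-free, so part (iii) applies. In case (b), either $m\ge2$ and part (i) applies, or $\dim X\le1$ and (a) holds. Case (c) is covered by part (iii).

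Conversely, let $X$ be unobstructed with $h^{0,1}(X)\ge2$. Then $m\ne1$, and $m\ge2$ gives (b). If $m=0$, then $b_1(\Gamma_S)\ge2$, and (c) follows from Lemma~\ref{lem:perfect} and Proposition~\ref{prop:ss}.

Finally, let $\g=\g_\Q\otimes\C$ be as in (b). Then $\g_\Q\otimes\Q(i)$ is a rational form of the underlying real Lie algebra, and Mal'cev's criterion provides a lattice.
\end{proof}

\begin{exam}
Let $G=\C\ltimes\C^2$, where $z\in\C$ acts by $\operatorname{diag}(e^z,e^{-z})$. Here $m=1$, and $\Gamma\backslash G$ is obstructed if and only if $e^z$ is real on $\Gamma$. Both cases occur, even among commensurable lattices \cite[Section~9]{Win}. So beyond the nilpotent case, no criterion can involve $\g$ alone.
\end{exam}

\begin{exam}\label{ex:20}
The first infinite family of pseudo-free nilpotent Lie algebras in \cite{PRW} consists of $20$-dimensional algebras $\g_\mu$, $\mu\in\mathbb P^1(\C)$. The parameter records, in a rational basis, which line of a plane of highest weight vectors lies in the verbal ideal. It is shown there that every rational $\mu$ is realised by an unobstructed nilmanifold. By Theorem~\ref{thm:main}~(i), no other value is: the ideal $I(\g_\mu)$ has to be defined over $\Q$, and then so is the line.
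\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\Delta$ as in Proposition~\ref{prop:examples}~(i). Then $X_0$ is unobstructed by Theorem~\ref{thm:main}~(iii), and $\fm(\Delta)$ is not free. Cocompact lattices $\Pi\subset\SL_5(\C)$ exist \cite[Chapter~XIV]{Rag} and have finite abelianisation, so $\fm(\Delta\times\Pi)=\fm(\Delta)$. This Lie algebra is not $(\fsl_2\oplus\fsl_5)$-free, so $X_0\times X_1$ is obstructed. Part (ii) follows in the same way from Proposition~\ref{prop:examples}~(ii).
\end{proof}

\begin{thebibliography}{PRW24}

\bibitem[Akh97]{Akh} D.~Akhiezer, \emph{Group actions on the Dolbeault cohomology of homogeneous manifolds}, Math. Z. 226 (1997), 607--621.

\bibitem[Cha01]{Cha} J.~C. Cha, \emph{The effect of mutation on link concordance, 3-manifolds and the Milnor invariants}, arXiv:math/0109134.

\bibitem[GL05]{GL} S.~Garoufalidis and J.~Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005), 173--203; arXiv:math/9904106.

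\bibitem[Ghy95]{Ghys} \'E.~Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\C)$}, J. Reine Angew. Math. 468 (1995), 113--138.

\bibitem[HS89]{HS} A.~Haas and P.~Susskind, \emph{The geometry of the hyperelliptic involution in genus two}, Proc. Amer. Math. Soc. 105 (1989), 159--165.

\bibitem[Kas12]{Kas} H.~Kasuya, \emph{Generalized deformations and holomorphic Poisson cohomology of solvmanifolds}, arXiv:1211.4188.

\bibitem[Kur62]{Kur} M.~Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. 75 (1962), 536--577.

\bibitem[Man22]{Man} M.~Manetti, \emph{Lie methods in deformation theory}, Springer, 2022.

\bibitem[Mar91]{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mye83]{Mye} R.~Myers, \emph{Homology cobordisms, link concordances, and hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 278 (1983), 271--288.

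\bibitem[Nak75]{Nak} I.~Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975), 85--112.

\bibitem[PRW24]{PRW} M.~Paulsen, S.~Rollenske and K.~Wehler, \emph{Verbal ideals and unobstructed complex parallelisable nilmanifolds}, arXiv:2411.17560.

\bibitem[Rag72]{Rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Rol11]{Rol} S.~Rollenske, \emph{The Kuranishi space of complex parallelisable nilmanifolds}, J. Eur. Math. Soc. 13 (2011), 513--531.

\bibitem[Sak76]{Sak} Y.~Sakane, \emph{On compact complex parallelisable solvmanifolds}, Osaka J. Math. 13 (1976), 187--212.

\bibitem[Sta65]{Sta} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem[Til03]{Til} S.~Tillmann, \emph{Character varieties of mutative 3-manifolds}, arXiv:math/0306053.

\bibitem[Wan54]{Wang} H.-C. Wang, \emph{Complex parallisable manifolds}, Proc. Amer. Math. Soc. 5 (1954), 771--776.

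\bibitem[Win97]{Win} J.~Winkelmann, \emph{On rigidity and the Albanese variety for parallelizable manifolds}, arXiv:math/9705215. See also \emph{Complex analytic geometry of complex parallelizable manifolds}, M\'em. Soc. Math. Fr. 72--73 (1998).

\end{thebibliography}

\end{document}
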